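\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,bm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prob}{Problem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{H_{\mathrm{Diag}}}
\newcommand{\HQ}{H_{\mathrm{QS}}}
\newcommand{\HV}{H_{\mathrm{Vert}}}
\newcommand{\wmax}{\omega_{\max}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Localization and tunneling in highly correlated models]{Localization at every hopping and resonant tunneling in highly correlated Anderson-type models}
\author{Claude}
\date{Autonomous unpublished manuscript}
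\maketitle

\begin{abstract}
We consider the random Schr\"odinger operators of Matos, Mavi and Schenker, whose potential is constant on vertical lines. For the diagonal model we prove exponential dynamical localization in both coordinates, for every hopping $\gamma>0$. This was known only in the horizontal coordinate and for small $\gamma$. For the quarter-space model we prove pure point spectrum and bounded moments for every $\gamma$, and we show that uniform exponential localization fails for every $\gamma$: a particle starting within distance $N$ of the diagonal can tunnel over a distance of order $N$. For the vertical model we prove that the asymptotic velocity exists.
\end{abstract}

\section{Introduction and Main results}

In \cite{MMS}, Matos, Mavi and Schenker introduced random operators on planar graphs in which every horizontal line carries the same sample of a one-dimensional Anderson potential. They showed that the dynamics depends on how the lines are joined. Joining them along a vertical path produces ballistic transport. Joining them along a diagonal path with a small hopping $\gamma$ produces dynamical localization in the horizontal direction. The proof of localization is perturbative in $\gamma$, and it breaks down when the lines extend to both sides of the diagonal.

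Here we treat all $\gamma>0$ and both coordinates, with lines on one or on both sides of the diagonal. The last two geometries turn out to behave differently.

\subsection{Overview of the models}
Vertices are written $\bm n=(n_1,n_2)$, and $|\bm n|=|n_1|+|n_2|$. A \emph{row} consists of the vertices with a given $n_2$, and a \emph{column} of those with a given $n_1$. In each graph below, horizontal nearest neighbors are joined with hopping $1$. The only other edges are those of a path $\bm s_0,\bm s_1,\dots$, which we call the \emph{spine}.
\begin{enumerate}[label=(\roman*)]
\item $\mathbb G_{\mathrm{Vert}}$ has vertex set $\Z_{\ge0}^2$ and spine $\bm s_y=(0,y)$, with hopping $\gamma$.
\item For $\ell\in\Z_{\ge0}$, put $\kappa(y)=\lfloor y/(\ell+1)\rfloor$. The graph $\mathbb G_{\mathrm{Diag},\ell}$ has vertex set $\{(x,y): y\ge0,\ x\ge\kappa(y)\}$ and spine $\bm s_y=(\kappa(y),y)$. The hopping $t_y$ between $\bm s_{y-1}$ and $\bm s_y$ is $\gamma$ if $\ell+1$ divides $y$, and $1$ otherwise.
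\item $\mathbb G_{\mathrm{QS}}$ has vertex set $\Z_{\ge0}^2$ and spine $\bm s_y=(y,y)$, with hopping $\gamma$. For this graph we set $\ell=0$, and we write $d(\bm m)=|m_1-m_2|$.
\end{enumerate}
The operators are $H_\sharp=-A_\sharp+V_\omega$, where $A_\sharp$ is the weighted adjacency operator and $V_\omega(\bm n)=\omega(n_1)$.

\begin{Ass}
The variables $\omega(x)$ are independent, with a common bounded density $\rho$ supported in $[0,\wmax]$.
\end{Ass}

\begin{Rem}
$\mathbb G_{\mathrm{QS}}$ is the quarter-space graph drawn in \cite[\S4.4]{MMS}. It is obtained by completing the rows of $\mathbb G_{\mathrm{Diag},0}$. The edge set written out next to that figure, if read literally, contains every edge parallel to $(1,1)$. That other graph is not treated here.
\end{Rem}

We measure localization by the eigenfunction correlator and by the moments of the position:
\[
Q(\bm m,\bm n)=\sup_{|f|\le1}|\langle\delta_{\bm m},f(H)\delta_{\bm n}\rangle|,\qquad
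\mathcal M_q(\bm m)=\E\sup_{t\in\R}\sum_{\bm n}|\bm n-\bm m|^q\,|\langle\delta_{\bm n},e^{-itH}\delta_{\bm m}\rangle|^2 .
\]
The first supremum is over Borel functions, so $Q(\bm m,\bm n)\ge\sup_t|\langle\delta_{\bm n},e^{-itH}\delta_{\bm m}\rangle|$.

\subsection{Localization for the diagonal model}
Theorem 2 of \cite{MMS} bounds the averaged propagator of $\HD$ by $Ce^{-\nu|m_1-n_1|}$ when $\gamma$ is below a threshold $\gamma_0$. Our first result removes the threshold and gives decay in the full distance.

\begin{thm}\label{thm:diag}
For every $\ell\ge0$ and every $\gamma>0$ there are $C<\infty$ and $\nu>0$ such that the correlator of $\HD$ satisfies
\[
\E\,Q(\bm m,\bm n)\le Ce^{-\nu|\bm m-\bm n|}\qquad\text{for all }\bm m,\bm n\in\mathbb G_{\mathrm{Diag},\ell}.
\]
In particular, $\HD$ has pure point spectrum almost surely, and $\sup_{\bm m}\mathcal M_q(\bm m)<\infty$ for all $q>0$.
\end{thm}

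The proof has three parts.
\begin{enumerate}
\item Eliminating the rows leaves a Jacobi matrix on the spine, with a strongly dependent potential. After a suitable conditioning its transfer matrices become independent, and we show that their product grows exponentially.
\item Averaging over the potential of one column turns this into horizontal localization.
\item Two distant sites of one column see the same potential, so step (2) says nothing about them. We separate them by a second spectral averaging, in which a Weyl function plays the role of the energy.
\end{enumerate}

\subsection{Localization and tunneling in the quarter-space}
Problem 2 of \cite{MMS} asks whether, for small $\gamma$, the operator $\HQ$ has (a) pure point spectrum, (b) bounded moments from the origin, or (c) a bound $Ce^{-\nu|\bm m-\bm n|}$ on the averaged propagator.

\begin{thm}\label{thm:qs}
For every $\gamma>0$ there are positive constants $C,\nu,c_0$ such that $\HQ$ has the following properties.
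\begin{enumerate}[label=(\roman*)]
\item For all $\bm m,\bm n$,
\[
\E\,Q(\bm m,\bm n)\le C\min\big\{e^{-\nu|m_1-n_1|},\ e^{Cd(\bm m)-\nu|\bm m-\bm n|}\big\}.
\]
\item For every large $N$ there are a site $\bm m$ with $d(\bm m)\le N$ and a set $\mathcal N$ of at most $N/c_0$ sites, all at distance at least $c_0N$ from $\bm m$, such that
\[
\Pp\Big(\max_{\bm n\in\mathcal N}\ \sup_{t}|\langle\delta_{\bm n},e^{-it\HQ}\delta_{\bm m}\rangle|\ge c_0\Big)\ge c_0 .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:qs}
For every $\gamma>0$, statements (a) and (b) are true and statement (c) is false. Moreover, for each $q>0$, the quantity $\sup_{d(\bm m)\le N}\mathcal M_q(\bm m)$ lies between two positive multiples of $N^q$ for all large $N$.
\end{cor}

Indeed, (i) and the RAGE theorem give (a). Splitting the sum in $\mathcal M_q(\bm m)$ at $|\bm n-\bm m|=2Cd(\bm m)/\nu$ gives $\mathcal M_q(\bm m)\le C_q(1+d(\bm m))^q$, and hence (b). Part (ii) gives the lower bound on the moments. It also gives an $\bm n\in\mathcal N$ for which the averaged propagator is at least $c_0^3/N$, which rules out (c).

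Both parts come from one mechanism. At energies very close to an eigenvalue of the rows, the effective potential almost vanishes on a long piece of the spine. This piece is transparent, and a particle can tunnel between the rows at its two ends.

\subsection{Asymptotic velocity for the vertical model}
Let $X_1,X_2$ be the position operators, and put $X_j(t)=e^{it\HV}X_je^{-it\HV}$. Theorem 1 of \cite{MMS} is the lower bound $M_T^q\ge C_0T^q$ for
\[
M^q_T=\frac2T\int_0^\infty e^{-2t/T}\,\E\langle\delta_{\bm0},X_2(t)^q\delta_{\bm0}\rangle\,dt .
\]
Problem 1 there asks whether $X_j(t)/t$ converges strongly, and a negative answer was expected. The answer is positive, and neither average is needed for ballistic transport.

\begin{thm}\label{thm:vert}
Let $\gamma>0$. Almost surely there is a bounded operator $\mathcal V\ge0$ with trivial kernel such that, as $t\to+\infty$,
\[
t^{-1}X_1(t)\psi\to0,\qquad t^{-1}X_2(t)\psi\to\mathcal V\psi,\qquad t^{-q}\langle\delta_{\bm0},X_2(t)^q\delta_{\bm0}\rangle\to\langle\delta_{\bm0},\mathcal V^q\delta_{\bm0}\rangle
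\]
for all $\psi\in D(X_1)\cap D(X_2)$ and all $q>0$. Moreover, $M_T^q/T^q$ has a finite positive limit as $T\to\infty$.
\end{thm}

\subsection{Organization of the paper}
Notation and background are collected in \S\ref{sec:review}, and related work is discussed in \S\ref{sec:persp}. Horizontal localization for $\HD$ and $\HQ$ is proved in \S\ref{sec:green}. Theorems \ref{thm:diag}, \ref{thm:qs} and \ref{thm:vert} are proved in \S\ref{sec:diag}, \S\ref{sec:qs} and \S\ref{sec:vert}, respectively. The appendix contains the proofs of two averaging lemmas.

\section{A short review of localization techniques}\label{sec:review}

\subsection{Finite volume}
In \S\S\ref{sec:review}--\ref{sec:qs}, $H$ denotes the restriction of $\HD$ or $\HQ$ to the vertices with $n_1\le L$ and $\kappa(n_2)\le L$, and $G$ is its Green's function. We fix a compact interval $J$ containing the spectra of all these operators. The positive constants $C,\mu,\nu$ depend only on $\rho,\gamma,\ell$ and may change from line to line.

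If $\Pi_E$ are the eigenprojections of $H$, then $Q(\bm m,\bm n)=Q(\delta_{\bm m},\delta_{\bm n})$, where
\[
Q(\phi,\psi)=\sum_E|\langle\phi,\Pi_E\psi\rangle|\le\|\phi\|\|\psi\| .
\]
Also $Q(\bm m,\bm n)\le\sum_i|\Psi_i(\bm m)\Psi_i(\bm n)|$ for any orthonormal eigenbasis $(\Psi_i)$. The spectral measures converge weakly as $L\to\infty$, and total variation is lower semicontinuous. By Fatou's lemma, it therefore suffices to prove upper bounds on $\E\,Q(\bm m,\bm n)$ for all large $L$.

\subsection{The one-dimensional Anderson model}
For a finite interval $I$, let $h^I$ be the Anderson operator on $\ell^2(I)$ with hopping $1$ and potential $\omega$. Write $g^I$ for its Green's function and $\phi_j$ for its real normalized eigenvectors, and put $h=h^{[0,L]}$. We use the classical localization bounds \cite{KS}, \cite[Chapters 7 and 12]{AW}: there is $\mu_0>0$ such that, for all $I$, all $x,x'\in I$ and all $E\in J$,
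\begin{equation}\label{eq:and}
\E|g^I(x,x';E)|^{1/2}\le Ce^{-\mu_0|x-x'|},\qquad \E\sum_j|\phi_j(x)\phi_j(x')|\le Ce^{-\mu_0|x-x'|}.
\end{equation}

Let $a_x=g^{[x,L]}(x,x)$ and $a_{L+1}=0$. Then $1/a_x=\omega(x)-E-a_{x+1}$. So $1+|a_x|^{-1}\le C(1+|a_{x+1}|)$, and the average of $|a_x|^{1/2}$ over $\omega(x)$ is at most $C$. The latter holds for any diagonal element $g^I(x,x)$. Integrating from left to right gives
\begin{equation}\label{eq:prod}
\E\prod_{x\in I}(1+|a_x|^{-1})^{1/2}\le C^{|I|}.
\end{equation}

\subsection{Reduction to the spine}
Put $\sigma=0$ and $g_x=a_x$ for $\HD$. Put $\sigma=1$ and $g_x=g^{[0,L]}(x,x)$ for $\HQ$. In both cases $g_{\kappa(y)}$ is the Green's function of the isolated row $y$ at $\bm s_y$, and the resolvent identity gives
\begin{equation}\label{eq:rec}
g_x=a_x+\sigma a_x^2\,g_{x-1},\qquad g_{-1}=0 .
\end{equation}
Let $W_x=1/g_x$. By the Schur complement formula, $\Gamma(y,y'):=G(\bm s_y,\bm s_{y'})$ is the inverse of the Jacobi matrix
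\begin{equation}\label{eq:jacobi}
(\mathcal J\psi)_y=W_{\kappa(y)}\psi_y-t_y\psi_{y-1}-t_{y+1}\psi_{y+1}.
\end{equation}

\subsection{Averaging over a column}
The next two lemmas are versions of standard tools; compare \cite{AENSS} and \cite[\S6]{MMS}. Their constants do not depend on the number of sites in a column.

\begin{lem}\label{lem:apriori}
Let $H'$ be the restriction of $H$ to any set of vertices, plus any deterministic real potential. For real $E$, the matrix $H'-E$ is almost surely invertible, and $\E|(H'-E)^{-1}(\bm m,\bm n)|^{1/2}\le C$.
\end{lem}

Fix a column $c$, and fix $\omega(x)$ for $x\neq c$. Let $P$ be the projection onto this column, and write $H_v$ for $H$ with $\omega(c)=v$. By Rellich's theorem, $H_v$ has a real orthonormal eigenbasis $\Psi_i(v)$, with eigenvalues $E_i(v)$, that is analytic in $v$. For $E$ outside a finite set, $P(H_v-E)^{-1}P=(\Lambda(E)+v)^{-1}$, where $\Lambda(E)$ is a real symmetric matrix independent of $v$.

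\begin{lem}\label{lem:avg}
For $E$ outside a finite set, each equation $E_i(v)=E$ has at most one solution $v_i=v_i(E)$ in $[0,\wmax]$. For the indices where it has one, the vectors $e_i=P\Psi_i(v_i)/\|P\Psi_i(v_i)\|$ are orthonormal and satisfy $\Lambda(E)e_i=-v_ie_i$. For Borel functions $F_i\ge0$,
\[
\int\sum_i\|P\Psi_i(v)\|^2F_i(v)\,\rho(v)\,dv\le\|\rho\|_\infty\int_J\sum_iF_i(v_i(E))\,dE .
\]
\end{lem}

The lemma also applies to $h$, where $P$ has rank one. If $E_j$ are the eigenvalues of $h$ and $F(E,\omega)\ge0$ does not depend on $\omega(c)$, it gives
\begin{equation}\label{eq:rankone}
\E\sum_j\phi_j(c)^2F(E_j,\omega)\le\|\rho\|_\infty\int_J\E\,F(E,\omega)\,dE .
\end{equation}

\section{Perspectives and Open Problems}\label{sec:persp}

\subsection{On the localization bounds}
We know of no improvement of the results of \cite{MMS} on these models. The growth of transfer matrices is proved below with a unitary representation of $SL_2(\R)$. This method goes back to Furstenberg \cite{F} and Virtser \cite{V}; see \cite{SVW} for its use in the Anderson model, and \cite{G,GK} for non-stationary products. Using the $a_x$ as coordinates is an idea of Kunz and Souillard \cite{KS}. The difficulty specific to $\HQ$ is that $W_x$ depends on the potential on both sides of $x$ and can be nearly zero on long intervals. The passage from the Green's function to horizontal localization follows \cite[\S6.2]{MMS}.

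\subsection{On tunneling and transport}
Mavi and Schenker \cite{MS} showed that resonant tunneling can coexist with pure point spectrum, for two identical copies of an Anderson model coupled at one site. In Theorem \ref{thm:qs}(ii) the two resonant rows are far apart, and the randomness decides which rows they are.

The proof of Theorem \ref{thm:vert} is the argument of Asch and Knauf \cite{AK}, together with the idea behind Simon's theorem on the absence of ballistic motion \cite{S}. Directional transport for periodic potentials supported in a strip was proved in \cite{BDMY} using analytic band functions. The fibers of $\HV$ have dense point spectrum, and we observe that no band functions are needed.

\subsection{Open questions}
Our proofs use the density $\rho$ throughout, and the rates come from a compactness argument.
\begin{Prob}
Do Theorems \ref{thm:diag} and \ref{thm:qs} hold for Bernoulli potentials? How does the best $\nu$ behave as $\gamma\to\infty$?
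\end{Prob}

\section{Green's function decay and horizontal localization}\label{sec:green}

In this section $H$ is either model, and $E\in J$ is fixed.

\subsection{Transfer matrices}
For a solution of $\mathcal J\psi=0$, the vector $(\psi_y,t_y\psi_{y-1})$ is carried across the $\ell+1$ rows with $\kappa(y)=x$ by $B(W_x)$, where
\[
B(W)=\begin{pmatrix}W/\gamma&-1/\gamma\\ \gamma&0\end{pmatrix}\begin{pmatrix}W&-1\\1&0\end{pmatrix}^{\ell}\in SL_2(\R).
\]
For $z\in\R^2$ with nonzero entries, put $\bm B(z)=B(1/z_2)B(1/z_1)$. Let $\lambda$ be the standard Cauchy distribution on $\R$.

Represent points $\theta$ of the projective line by unit vectors, and let $d\theta$ be the uniform probability measure. The formula $(\pi(M)f)(\theta)=|M^{-1}\theta|^{-1}f(M^{-1}\theta)$ defines a unitary representation of $SL_2(\R)$ on $L^2(d\theta)$ that preserves positivity. The measure $(\pi(M)f)^2d\theta$ is the image of $f^2d\theta$ under $M$, and
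\begin{equation}\label{eq:xi}
\langle1,\pi(M)1\rangle\ge\|M\|^{-1}.
\end{equation}

\begin{lem}\label{lem:flat}
As $\varepsilon\to0$,
\[
\delta(\varepsilon):=\sup_{f,f'}\lambda^2\{z:\langle f',\pi(\bm B(z))f\rangle>1-\varepsilon\}\longrightarrow0,
\]
where the supremum is over non-negative unit vectors.
\end{lem}

\begin{proof}
Suppose not. Then there are $f_n,f_n'$ such that the sets $S_n=\{z:\langle f_n',\pi(\bm B(z))f_n\rangle>1-1/n\}$ have measure bounded below. Passing to a subsequence, we may assume that $f_n^2d\theta\to m$ and $f_n'^2d\theta\to m'$ weakly. The set $S=\limsup S_n$ has positive measure. For $z\in S$ we have $\|\pi(\bm B(z))f_n-f_n'\|\to0$ along a subsequence, so $\bm B(z)$ maps $m$ to $m'$.

If $\theta_1\ne0$, the two components of $B(W)\theta$ are polynomials in $W$ of exact degrees $\ell+1$ and $\ell$. If $\theta_1=0$, the first component is a nonzero polynomial. Hence, for every $\theta$, the direction of $\bm B(z)\theta$ is a non-constant rational function of $z$, and its level sets are null. By Fubini's theorem, for every $\theta'$,
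\[
\lambda^2(S)\,m'(\{\theta'\})=\int_Sm(\{\bm B(z)^{-1}\theta'\})\,d\lambda^2(z)=0 .
\]

So $m'$ has no atoms. Its stabilizer in $SL_2(\R)$ is then compact, because an unbounded sequence of matrices has a subsequence that sends all directions but one to a single limit. The stabilizer therefore preserves a Euclidean norm $|\cdot|_*$. It contains $\bm B(z)\bm B(z')^{-1}$ for all $z,z'\in S$. Thus the polynomial $|B(W')B(W)(1,0)^{\mathsf T}|_*^2$ is constant on a set of positive measure, and hence everywhere. But it is unbounded.
\end{proof}

\begin{prop}\label{prop:growth}
There is an integer $R\ge4$, depending only on $\rho$, $\gamma$ and $\ell$, with the following property. Let $x_j=x_0+jR$ with $0\le x_0<x_N\le L$, and let $M=B(W_{x_N-1})\cdots B(W_{x_0})$. Then $\E\|M\|^{-1}\le Ce^{-\mu N}$.
\end{prop}

\begin{proof}
Put $I=[x_0,x_N)$. The index $j$ ranges over $0,\dots,N-1$.

\emph{Step 1: $g_{x_j}$ is not large too often.} Let $U_j=1+|g_{x_j}|^{1/4}$. Call $j$ \emph{large} if $\sigma=1$ and $U_j>T$. We claim that $R$ and $T$ can be chosen so that
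\begin{equation}\label{eq:large}
\Pp(\text{at least $N/2$ indices are large})\le Ce^{-N}.
\end{equation}
We may assume $\sigma=1$. The resolvent identity gives $g_{x_{j+1}}=b_j+p_j^2g_{x_j}$, where
\[
b_j=g^{[x_j+1,L]}(x_{j+1},x_{j+1}),\qquad p_j=g^{[x_j+1,x_{j+1}-1]}(x_j+1,x_{j+1}-1)\,b_j .
\]
Hence
\[
U_{j+1}/U_j\le|p_j|^{1/2}+(1+|b_j|^{1/4})/U_j .
\]
The pair $(b_j,p_j)$ depends only on the $\omega(x)$ with $x>x_j$. Averaging over $x_j<x\le x_{j+1}$, with $\omega(x_{j+1})$ first, bounds $|b_j|^{1/4}$ by $C$. By \eqref{eq:and}, it bounds $|p_j|^{1/2}$ by $Ce^{-\mu_0R}$. Likewise, the average of $U_0$ over $\omega(x_0)$ is at most $C$.

Fix a set of at least $N/2$ indices. On the event that they are all large, start from $1\le U_N=U_0\prod_jU_{j+1}/U_j$. In the bound on $U_{j+1}/U_j$, replace $1/U_j$ by $1/T$ for these indices and by $1$ for the others. Markov's inequality and integration from left to right bound the probability of the event by $C^{N+1}(e^{-\mu_0R}+T^{-1})^{N/2}$. Here $C$ is independent of $R$ and $T$, which we take large. Summing over the at most $2^N$ sets proves \eqref{eq:large}. From now on $R$ and $T$ are fixed.

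\emph{Step 2: conditional independence.} Given the $\omega(x)$ with $x\notin I$, the variables $(a_x)_{x\in I}$ have joint density
\begin{equation}\label{eq:density}
\prod_{x\in I}\rho(E+a_x^{-1}+a_{x+1})\,a_x^{-2}.
\end{equation}
Let $\bm a_j=(a_{x_j+1},a_{x_j+2},a_{x_j+3})$. Let $\mathcal F$ be generated by the remaining $a_x$ with $x\in I$ and by the $\omega(x)$ with $x\notin I$. Each factor in \eqref{eq:density} involves at most one triple, so the triples are independent given $\mathcal F$.

Put $Z_j=(g_{x_j+1},g_{x_j+2})$ and $\xi_j=g_{x_j+3}$. By \eqref{eq:rec}:
\begin{itemize}
\item $g_{x_0}$ is $\mathcal F$-measurable;
\item $(Z_j,\xi_j)$ is a function of $g_{x_j}$ and $\bm a_j$;
\item the $g_x$ with $x_j+3\le x\le x_{j+1}$ are determined by $\mathcal F$ and $\xi_j$.
\end{itemize}
So, given $\mathcal F$, the sequence $(\xi_j)$ is a Markov chain whose $j$th step is driven by $\bm a_j$. Let $\mathcal G$ be generated by $\mathcal F$ and all the $\xi_j$. Given $\mathcal G$, the $Z_j$ are independent, and the law of $Z_j$ depends only on $\mathcal F$, $g_{x_j}$ and $\xi_j$.

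The matrix $M$ is a product of the $\bm B(Z_j)$ and of $\mathcal G$-measurable matrices. By \eqref{eq:xi} and unitarity,
\[
\E\big(\|M\|^{-1}\,\big|\,\mathcal G\big)\le\prod_j\big\|\E\big(\pi(\bm B(Z_j))\,\big|\,\mathcal G\big)\big\| .
\]
The operators on the right preserve positivity. From a countable dense set of non-negative unit vectors, choose $f_j,f_j'$ whose matrix element is at least $2^{-1/N}$ times the $j$th norm. We make this choice as a Borel function of $g_{x_j}$, $\xi_j$ and the variables generating $\mathcal F$. Using conditional independence again,
\begin{equation}\label{eq:Theta}
\E\|M\|^{-1}\le2\,\E\prod_j\vartheta_j,\qquad\vartheta_j:=\langle f_j',\pi(\bm B(Z_j))f_j\rangle\in[0,1].
\end{equation}

\emph{Step 3: many factors stay away from $1$.} Call $j$ \emph{flat} if it is not large and $\vartheta_j>1-\varepsilon$. Let $\Pp'$ be the law under which the $\omega(x)$ with $x\notin I$ keep their distribution, while the $a_x$ with $x\in I$ are independent of them and have law $\lambda^I$. By \eqref{eq:density}, $D=d\Pp/d\Pp'\le C^{|I|}\prod_{x\in I}(1+a_x^{-2})$. So $\E D^{1/4}\le C^{|I|}$ by \eqref{eq:prod}. H\"older's inequality gives, for every event $\mathcal A$,
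\begin{equation}\label{eq:change}
\Pp(\mathcal A)\le(\E D^{1/4})^{4/5}\,\Pp'(\mathcal A)^{1/5}\le C^{NR}\,\Pp'(\mathcal A)^{1/5}.
\end{equation}

Under $\Pp'$, condition on $\mathcal F$ and on $\bm a_0,\dots,\bm a_{j-1}$, and suppose that $j$ is not large. Then $\bm a_j$ has law $\lambda^3$. The index $j$ is flat exactly when $(Z_j,\xi_j)$ lies in a certain set $S\subset\R^3$. Lemma \ref{lem:flat}, applied for each value of $\xi_j$, gives $\lambda^3(S)\le\delta(\varepsilon)$.

The map $\bm a_j\mapsto(Z_j,\xi_j)$ is triangular and at most $8$-to-$1$. Its Jacobian is the product of the three numbers $1+2\sigma a_xg_{x-1}$. For $\eta\le1/2$ we have $\lambda\{a:|1+ba|<\eta\}\le\eta$, uniformly in $b\in\R$. So, outside an event of probability $C\eta$, the Jacobian has modulus at least $\eta^3$ and the three $|a_x|$ are at most $1/\eta$. In that case $(Z_j,\xi_j)$ is bounded in terms of $\eta$ and $T$. The conditional probability that $j$ is flat is therefore at most
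\[
\delta'(\varepsilon):=\inf_{\eta}\big(C\eta+C(\eta,T)\,\delta(\varepsilon)\big),
\]
which tends to $0$ with $\varepsilon$.

It follows that $\Pp'(\text{at least $N/4$ indices are flat})\le2^N\delta'(\varepsilon)^{N/4}$ for small $\varepsilon$. By \eqref{eq:change}, we can fix $\varepsilon$ so that this event has $\Pp$-probability at most $e^{-N}$. Outside this event and the one in \eqref{eq:large}, at least $N/4$ of the $\vartheta_j$ are at most $1-\varepsilon$. Now \eqref{eq:Theta} completes the proof.
\end{proof}

\subsection{Fractional moments}
\begin{prop}\label{prop:fm}
For $s=1/30$, all $E\in J$ and all $\bm m,\bm n$, we have $\E|G(\bm m,\bm n;E)|^s\le Ce^{-\mu|\bm m-\bm n|}$.
\end{prop}

\begin{proof}
We first treat $\Gamma(y,y')$ with $y<y'$. Take $x_0=\kappa(y)+1$ and the largest $N$ with $x_N\le\kappa(y')$. By Lemma \ref{lem:apriori} we may assume $N\ge1$. Let $[y_1,y_2]$ be the set of rows whose $\kappa$ lies in $[x_0,x_N)$. Let $\Gamma_{ik}$ be the $(y_i,y_k)$ entry of the inverse of $\mathcal J$ restricted to these rows.

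A solution of $\mathcal J\psi=0$ on these rows satisfies
\[
\psi_{y_i}=\Gamma_{i1}\,t_{y_1}\psi_{y_1-1}+\Gamma_{i2}\,t_{y_2+1}\psi_{y_2+1},\qquad i=1,2 .
\]
Solving for $\psi_{y_2+1}$ and $\psi_{y_2}$ gives $|\Gamma_{12}|\,\|M\|\le C(1+\max_{i,k}|\Gamma_{ik}|)^2$. Let $\Gamma^+$ be the inverse of $\mathcal J$ restricted to the rows from $y_1$ on. The resolvent identity gives
\[
\Gamma(y,y')=\gamma^2\,\Gamma(y,y_1-1)\,\Gamma_{12}\,\Gamma^+(y_2+1,y').
\]
Thus $|\Gamma(y,y')|\le C\Theta^4/\|M\|$, where $\Theta-1$ is a sum of finitely many absolute values of Green's functions covered by Lemma \ref{lem:apriori}. By H\"older's inequality and Proposition \ref{prop:growth},
\[
\E|\Gamma(y,y')|^{1/10}\le C(\E\|M\|^{-1/2})^{1/5}(\E\Theta^{1/2})^{4/5}\le Ce^{-\mu|y-y'|}.
\]

Deleting the spine leaves a disjoint union of Anderson chains. If $G^\circ$ is its Green's function, extended by zero, then
\begin{equation}\label{eq:factor}
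G(\bm m,\bm n)=G^\circ(\bm m,\bm n)+\beta(\bm m)\,\Gamma(m_2,n_2)\,\beta(\bm n).
\end{equation}
Here $\beta=1$ on the spine. Off the spine, $\beta(\bm m)$ is the value of $G^\circ$ between $\bm m$ and the site of its chain adjacent to the spine. The claim follows from \eqref{eq:and} and H\"older's inequality.
\end{proof}

\subsection{Horizontal localization}
\begin{prop}\label{prop:hor}
In both models, $\E\,Q(\bm m,\bm n)\le Ce^{-\nu|m_1-n_1|}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:avg} to the column $c=m_1$. Let $\hat v$ be an independent copy of $\omega(c)$, and put $\hat G=(H_{\hat v}-E)^{-1}$. For almost every $E$ we have $\Psi_i(v_i)=(\hat v-v_i)\hat GP\Psi_i(v_i)$. With $s=1/30$, the lemma gives
\[
\E\sum_i|\Psi_i(\bm m)|^{2-s}|\Psi_i(\bm n)|^s\le C\,\E\int_J\sum_i|e_i(\bm m)|^{2-s}|\langle e_i,P\hat G\delta_{\bm n}\rangle|^s\,dE\le C\int_J\E\|P\hat G\delta_{\bm n}\|^s\,dE .
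\]
The last step uses the inequalities of H\"older and Bessel. By Proposition \ref{prop:fm}, summed over the column, the right side is at most $Ce^{-\mu|m_1-n_1|}$. Finally, since $\sum_i\Psi_i(\bm n)^2=1$, H\"older's inequality gives
\[
Q(\bm m,\bm n)^{2-s}\le\sum_i|\Psi_i(\bm m)|^{2-s}|\Psi_i(\bm n)|^s .\qedhere
\]
\end{proof}

\section{Analysis of $\HD$: proof of Theorem \ref{thm:diag}}\label{sec:diag}

\subsection{Reduction to one column}
Let $u$ solve $u_{x-1}=(\omega(x)-E)u_x-u_{x+1}$ with $u_{L+1}=0$ and $u_L=1$. Then $W_x=u_{x-1}/u_x$, and
\begin{equation}\label{eq:mobius}
W_x=\omega(x)-E-1/W_{x+1}.
\end{equation}
Every eigenvector of $H$ with eigenvalue $E$ has the form $\Psi(x,y)=\alpha_yu_x$. So $\langle\delta_{\bm m},\Pi_E\delta_{\bm n}\rangle$ equals $u_{m_1}u_{n_1}$ times a function of $(E,m_2,n_2)$. With $c_*=\max(m_1,n_1)+3$, the recursion gives $|u_{m_1}u_{n_1}|\le C^{1+|m_1-n_1|}(u_{c_*}^2+u_{c_*+1}^2)$. Hence
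\begin{equation}\label{eq:onecol}
Q(\bm m,\bm n)\le C^{1+|m_1-n_1|}\sum_{c\in\{c_*,c_*+1\}}Q\big((c,m_2),(c,n_2)\big).
\end{equation}

\begin{prop}\label{prop:vertical}
If $y'<y$ and $\kappa(y)+3\le c\le L$, then $\E\,Q((c,y),(c,y'))\le Ce^{-\nu(y-y')}$.
\end{prop}

With \eqref{eq:onecol}, this gives $\E\,Q(\bm m,\bm n)\le C^{1+|m_1-n_1|}e^{-\nu|m_2-n_2|}$. A weighted geometric mean of this bound and that of Proposition \ref{prop:hor} proves the estimate in Theorem \ref{thm:diag}. The remaining assertions follow by summation and the RAGE theorem.

To prove Proposition \ref{prop:vertical}, we use Lemma \ref{lem:avg} in the column $c$. We index the entries of $e_i$ by rows, so that $e_i(y)$ is proportional to $\alpha_y$. We write $W_k^{(i)}$ for the value of $W_k$ at $\omega(c)=v_i$. Put $t_*=\max(1,\gamma)$ and $T=1+2t_*+\max\{|v-E|:v\in[0,\wmax],\ E\in J\}$.

\subsection{A second spectral averaging}
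\begin{lem}\label{lem:second}
Let $k=\kappa(y)\le c-2$. For almost every $E\in J$ and $(\omega(x))_{x\ne c}$ there is a measure $\mathfrak m_y$ on $[-T,T]$ such that, for Borel sets $S\subset[-T,T]$,
\[
\sum_{i:\,W_k^{(i)}\in S}e_i(y)^2\le\mathfrak m_y(S),\qquad\int\mathfrak m_y(S)\,\rho(\omega(k))\,d\omega(k)\le C|S| .
\]
\end{lem}

\begin{proof}
We may assume $u_x\neq0$ for $c\le x\le L$. These numbers do not depend on $v=\omega(c)$. By \eqref{eq:mobius}, $w=W_k$ is a M\"obius function of $v$, with $dw/dv=(u_c/u_k)^2$.

We take $w$ as the independent variable, and regard $F(w)=-\Gamma(y,y)$ as a rational function of $w$. If $\im w>0$, then $\im W_x>0$ for $x\le c$, while $W_x$ is real for $x>c$. So $\mathcal J$ is invertible, and $\psi=\Gamma\delta_y$ satisfies
\begin{equation}\label{eq:ward}
\im F(w)=\sum_{r}\im W_{\kappa(r)}\,|\psi_r|^2\ge0 .
\end{equation}
Thus $F$ is a Herglotz function. Let $\mathfrak m_y$ be its representing measure, restricted to $[-T,T]$.

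By \eqref{eq:factor},
\[
\langle\delta_y,(\Lambda(E)+v)^{-1}\delta_y\rangle=g^{[k+1,L]}(c,c)+(u_c/u_k)^2\,\Gamma(y,y).
\]
The first term on the right is singular only where $u_k=0$, that is, at $w=\infty$. So at any finite $w$, the residue of $\Gamma(y,y)$ in the variable $w$ equals the residue of the left side in the variable $v$. The latter is at least the sum of $e_i(y)^2$ over the $i$ with $v_i=v$. This proves the first inequality.

Now fix $w$ with $|\operatorname{Re}w|\le T+1$ and $0<\im w\le1$. Then $F(w)$ depends on $\zeta=\omega(k)$ only through $W_{k+1}=1/(\zeta-E-w)$, which determines $W_{k+2},\dots,W_c$. For $\im\zeta<\im w$, all of these lie in the upper half-plane. By \eqref{eq:ward}, $\im F(w)$ is a non-negative harmonic function of $\zeta$ there. The Poisson formula gives
\[
\int\im F(w)\,\rho(\zeta)\,d\zeta\le C\,\im F(w)\big|_{\zeta=-i}.
\]

At $\zeta=-i$, both $W_{k+1}$ and $W_{k+2}$ lie in a fixed compact subset of the upper half-plane. Let $r=(\ell+1)(k+1)$. Then \eqref{eq:ward} gives $|\psi_r|^2+|\psi_{r+1}|^2\le C|\psi_y|$. The equations for $\psi$ in the rows $y+1,\dots,r$ are homogeneous with bounded coefficients, so $|\psi_y|\le C(|\psi_r|+|\psi_{r+1}|)$. Hence $|F(w)|=|\psi_y|\le C$ at $\zeta=-i$. The average of $\mathfrak m_y$ therefore has a bounded Poisson integral near $[-T,T]$, which proves the second inequality.
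\end{proof}

\subsection{Proof of Proposition \ref{prop:vertical}}
Put $k'=\kappa(y')$. We may assume $\kappa(y)\ge k'+4$. By Lemma \ref{lem:avg},
\begin{equation}\label{eq:start}
\int Q\big((c,y),(c,y')\big)\,\rho(v)\,dv\le\|\rho\|_\infty\int_J\sum_i|e_i(y)e_i(y')|\,dE .
\end{equation}

\emph{Step 1: removing large values of $W$.} Let $k=\kappa(y)$. For an eigenvector, put $\bar\alpha_x=\max_{\kappa(r)=x}|\alpha_r|$. The eigenvalue equation on the spine gives
\[
\bar\alpha_k|u_{k-1}|\le2t_*\max\big(\bar\alpha_{k-1}|u_{k-1}|,\ \bar\alpha_k|u_k|,\ \bar\alpha_{k+1}|u_{k+1}|\big).
\]
Suppose that $|u_{k-1}|>T|u_k|$. The recursion for $u$ gives $|u_k|\le|u_{k+1}|\le2|u_{k-1}|$ and $|W_{k\pm1}|\le T$. Since $T>2t_*$, we also get $\bar\alpha_k\le4t_*\max(\bar\alpha_{k-1},\bar\alpha_{k+1})$. So in all cases
\[
|e_i(y)|\le C\sum_{\tilde y:\ |\kappa(\tilde y)-\kappa(y)|\le1}|e_i(\tilde y)|\;\bm1\big[|W^{(i)}_{\kappa(\tilde y)}|\le T\big].
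\]
We fix one such $\tilde y$, and from now on write $k=\kappa(\tilde y)$ and $r=(\ell+1)k$. Note that $k'+3\le k\le c-2$.

\emph{Step 2: the eigenvector to the left of column $k$.} For real $w\neq0$, let $H'$ be the restriction of $H$ to the columns $x\le k-1$, with $-1/w$ added to the potential in column $k-1$. Let $G'=(H'-E)^{-1}$ and
\[
\varrho(w)=\gamma|w|^{-1}\,\big|G'\big((k-1,y'),\bm s_{r-1}\big)\big|,
\]
with $\varrho=\infty$ where this is undefined. The function $\varrho$ depends only on $E$ and on the $\omega(x)$ with $x<k$.

If an eigenvector $\Psi$ has $W_k=w$, its restriction to the columns $x\le k-1$ satisfies $(H'-E)\Psi=\gamma\alpha_ru_k\,\delta_{\bm s_{r-1}}$. Evaluating $\Psi$ at $(k-1,y')$ gives $|\alpha_{y'}|=\varrho(w)|\alpha_r|$ whenever $\varrho(w)<\infty$.

Let $g'$ be the Green's function of $h^{[k'+1,k-1]}$, with the same change of potential at $k-1$. The resolvent identity gives
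\[
G'\big((k-1,y'),\bm s_{r-1}\big)=g'(k-1,k-1)\;g^{[k'+1,k-2]}(k-2,k'+1)\;G'(\bm s_{y'},\bm s_{r-1}).
\]
By \eqref{eq:and}, Lemma \ref{lem:apriori} and H\"older's inequality,
\begin{equation}\label{eq:ratio}
\E\,\varrho(w)^{1/6}\le C|w|^{-1/6}\theta,\qquad\theta:=e^{-\mu_0(k-k')/3}.
\end{equation}

\emph{Step 3: conclusion.} Split the indices $i$ according to whether $\varrho(W_k^{(i)})\le\theta$. By Step 2 and the inequalities of Cauchy--Schwarz and Bessel,
\[
\sum_{i:\,|W_k^{(i)}|\le T}|e_i(\tilde y)e_i(y')|\le\theta+\mathfrak m_{\tilde y}(\{\varrho>\theta\})^{1/2}.
\]
The set $\{\varrho>\theta\}$ does not depend on $\omega(k)$. So Lemma \ref{lem:second} and \eqref{eq:ratio} give
\[
\E\,\mathfrak m_{\tilde y}(\{\varrho>\theta\})\le C\int_{-T}^T\Pp(\varrho(w)>\theta)\,dw\le C\theta^{5/6}.
\]
Inserting these bounds in \eqref{eq:start} proves the proposition.\qed

\section{Analysis of $\HQ$: proof of Theorem \ref{thm:qs}}\label{sec:qs}

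In this section every row is a copy of $h$, whose eigenpairs are $(E_j,\phi_j)$. Let $\Phi_{j,k}$ be the copy of $\phi_j$ in row $k$. Then
\begin{equation}\label{eq:quasi}
(H-E_j)\Phi_{j,k}=-\gamma\,\phi_j(k)\,\chi_k,\qquad\chi_k:=\delta_{\bm s_{k-1}}+\delta_{\bm s_{k+1}},
\end{equation}
where terms outside the box are omitted.

\subsection{The upper bound}
\begin{lem}\label{lem:small}
For $0<\theta<1$, we have $\E\sum_j\phi_j(x)^2\,\bm1[|\phi_j(k)|<\theta]\le C^{1+|x-k|}\theta^{1/4}$.
\end{lem}

\begin{proof}
Since $\sum_{x'}|\phi_j(x')|\ge1$, the second bound in \eqref{eq:and} gives $\E\sum_j|\phi_j(x)|\le C$. So the terms with $|\phi_j(x)|<\theta^{1/2}$ contribute at most $C\theta^{1/2}$. In the other terms $|\phi_j(k)/\phi_j(x)|<\theta^{1/2}$. For $k>x$, this ratio is $\prod_{x<i\le k}a_i$ at energy $E_j$, and the product does not depend on $\omega(x)$. Now apply \eqref{eq:rankone}, Markov's inequality and \eqref{eq:prod}. The case $k<x$ is symmetric.
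\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qs}(i)]
The first bound is Proposition \ref{prop:hor}. For the second, put $c=m_2$, $r=|n_1-c|$ and $D=|n_2-c|$. It suffices to prove, for large $L$, that
\begin{equation}\label{eq:qsgoal}
\E\,Q(\bm m,\bm n)\le C^{1+r}e^{-\nu D}\qquad\text{when }d(\bm m)\le1 .
\end{equation}
Indeed, by the eigenvalue equation along row $c$, a general $Q(\bm m,\bm n)$ is at most $C^{d(\bm m)}$ times the sum of the correlators of $(c,c)$ and $(c\pm1,c)$ with $\bm n$. Since $r\le d(\bm m)+|m_1-n_1|$, a weighted geometric mean with the first bound then gives the second.

Let $N\ge1$ and $\theta,\theta',\eta\in(0,1)$ be parameters. Call $j$ \emph{good} if
\[
|\phi_j(n_1)|\ge\theta,\qquad|\phi_j(c)|\ge\theta,\qquad|\phi_j(k)|\ge\theta'\ \text{ for }c\le k\le c+2N .
\]
Expand $\delta_{\bm n}=\sum_j\phi_j(n_1)\Phi_{j,n_2}$. By Lemma \ref{lem:small}, the indices that are not good contribute a vector of expected norm at most $C^{1+r}(\theta^{1/8}+C^N\theta'^{1/8})$.

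Let $P_j$ be the spectral projection of $H$ on $[E_j-\eta,E_j+\eta]$. Using \eqref{eq:quasi} at the energies outside this interval,
\[
Q(\delta_{\bm m},\Phi_{j,n_2})\le\|P_j\delta_{\bm m}\|+2\gamma\eta^{-1}|\phi_j(n_2)| .
\]
After multiplication by $|\phi_j(n_1)|$ and summation, the last term contributes at most $C\eta^{-1}e^{-\mu_0(D-r)}$ in expectation, by \eqref{eq:and}.

It remains to bound $\|P_j\delta_{\bm m}\|$ for good $j$. By \eqref{eq:quasi}, $\|P_j\chi_k\|\le\eta/(\gamma\theta')$ for $c\le k\le c+2N$. The telescoping identity
\[
\delta_{\bm s_c}=(-1)^N\delta_{\bm s_{c+2N}}+\sum_{i=0}^{N-1}(-1)^i\chi_{c+2i+1}
\]
then gives
\[
\|P_j\delta_{\bm s_c}\|^2=\langle\delta_{\bm s_c},P_j\delta_{\bm s_c}\rangle\le Q(\bm s_c,\bm s_{c+2N})+N\eta/(\gamma\theta').
\]
Applying $H-E_j$ to the part of $\Phi_{j,c}$ in the columns $x>c$ produces $\phi_j(c)\delta_{(c+1,c)}-\phi_j(c+1)\delta_{\bm s_c}$. The part in the columns $x<c$ behaves in the same way. Hence $\|P_j\delta_{\bm m}\|\le\theta^{-1}(\eta+\|P_j\delta_{\bm s_c}\|)$ whenever $d(\bm m)\le1$.

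Finally, $\sum_{j\text{ good}}|\phi_j(n_1)|\le\theta^{-1}$. With $\nu$ from Proposition \ref{prop:hor}, we obtain
\[
\E\,Q(\bm m,\bm n)\le C^{1+r}\Big[\theta^{1/8}+C^N\theta'^{1/8}+\eta^{-1}e^{-\mu_0D}+\theta^{-2}\big(\eta+e^{-\nu N}+(N\eta/\theta')^{1/2}\big)\Big].
\]
Take $\theta=e^{-\nu N/4}$, then $\theta'=e^{-KN}$ with $K$ large, then $\eta=e^{-K'N}$ with $K'$ much larger than $K$. Take $N=\lfloor\mu_0D/(2K')\rfloor$. Every term in the bracket is then exponentially small in $D$. If this $N$ is $0$, then $D$ is bounded and \eqref{eq:qsgoal} is trivial.
\end{proof}

\begin{Rem}
The box $[-L,L]^2$ is a translate of $[0,2L]^2$, and the constants above are uniform in $L$. So Theorem \ref{thm:qs}(i), pure point spectrum and bounded moments also hold for the corresponding operator on all of $\Z^2$.
\end{Rem}

\subsection{Resonant tunneling}
\begin{proof}[Proof of Theorem \ref{thm:qs}(ii)]
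Let $N$ be large and put $c=N$. By the Combes--Thomas estimate we can fix $L>3N$ so that $G$ differs from the infinite-volume Green's function by at most $1$ on $[0,2N]^2$. This holds for all $\omega$ and all $z$ with $\im z\ge e^{-\mu_0N}$.

\emph{Step 1: a typical eigenvector of $h$.} For $E\in J$, let $g^\circ$ be the Green's function of $h$ with the site $c$ deleted, extended by zero. Put $\beta_c=1$ and $\beta_x=g^\circ(c\pm1,x)$ for $\pm(x-c)>0$. For $0<|k-c|<N$, let $k^*$ be the neighbor of $k$ farther from $c$. Define
\begin{align*}
Y&=\sum_xe^{\mu_0|x-c|}\,|\beta_x|\,(1+\|g^\circ\delta_x\|),\\
Y_k&=\sum_{i\text{ from }c\text{ to }k^*}|\beta_k/\beta_i|+|\beta_{k^*}/\beta_k|+\|g^\circ\delta_k\|+\|g^\circ\delta_{k^*}\| .
\end{align*}
These do not depend on $\omega(c)$, and we set them to $\infty$ where they are undefined. For $c\le i<k$ we have $\beta_k/\beta_i=g^{[i+1,L]}(i+1,k)$ and $\beta_k/\beta_{k+1}=1/a_{k+1}$. Similar formulas hold to the left of $c$. So \eqref{eq:and} and \eqref{eq:prod} give $\E Y^{1/4}\le C$ and $\E Y_k^{1/4}\le C$.

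Put $r_k=-\log(|\beta_k|+|\beta_{k^*}|)$. The Schr\"odinger recursion gives a deterministic constant $C_0$ with $r_{c\pm1}\le C_0$ and $|r_{k^*}-r_k|\le C_0$.

Call $k$ \emph{regular} if $Y_k\le K$. Call $E$ \emph{typical} if $Y\le K$ and at most $\mu_0N/(8C_0)$ sites with $0<|k-c|<N$ fail to be regular. By Markov's inequality, a fixed $E$ is atypical with probability at most $CK^{-1/4}$. By \eqref{eq:rankone}, we can fix $K$ so that
\[
\E\sum_j\phi_j(c)^2\,\bm1[E_j\text{ is atypical}]\le\tfrac12 .
\]
Since $\sum_j\phi_j(c)^2=1$, with probability at least $1/2$ some eigenvalue $E=E_j$ is typical. We work on this event and write $\phi=\phi_j$. Then $\phi=\phi(c)\beta$ and $|\phi(c)|\ge1/K$. Below, the implied constants may depend on $K$ but not on $N$ or $L$.

\emph{Step 2: pairs of resonant rows.} For $\tau\in[\mu_0N/4,\mu_0N/2]$, let $k_-<c<k_+$ be the sites nearest to $c$, on either side, with $r_k\ge\tau$. Since $r_k\ge\mu_0|k-c|-\log K$, these sites exist, and
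\[
\tau\le r_{k_\pm}\le\tau+C_0,\qquad\tau/C_0\le|k_\pm-c|\le2N/3 .
\]
Each site arises from a set of $\tau$ of measure at most $C_0$. So both $k_+$ and $k_-$ are regular for a set of $\tau$ of measure at least $\mu_0N/8$. These $\tau$ produce at least $\mu_0N/(8C_0)$ distinct values of $k_+$.

Fix such a $\tau$, and put $\epsilon=e^{-2\tau}$ and $z=E+i\epsilon$. By regularity,
\begin{equation}\label{eq:ends}
\phi(k)^2\asymp\epsilon\quad\text{for }k\in\{k_\pm,k_\pm^*\},\qquad\sum_{k_-\le k\le k_+}\frac{\epsilon}{\phi(k)^2}\lesssim1 .
\end{equation}

\emph{Step 3: the spine is transparent at $z$.} From now on $g_k$, $W_k$, $\Gamma$ and $G$ are evaluated at $z$, while $g^\circ$ stays at $E$. The spectral theorem gives $\im g_k\ge\phi(k)^2/\epsilon$. So $\sum_{k_-\le k\le k_+}|W_k|\lesssim1$.

Next we bound $|g_k|$ from above. The vector $f=\delta_k-\phi(k)\phi$ is orthogonal to $\phi$. The vector $(h-E)g^\circ f-f$ is a multiple of $\delta_c$ and is orthogonal to $\phi$, so it vanishes. Since $\|(h-z)^{-1}(h-E)\|\le1$, we get
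\[
|g_k|\le\phi(k)^2/\epsilon+\|g^\circ f\|\le\phi(k)^2/\epsilon+\|g^\circ\delta_k\|+Y .
\]
By \eqref{eq:ends}, it follows that $|W_k|\asymp-\im W_k\asymp1$ for $k\in\{k_\pm,k_\pm^*\}$.

Let $\psi=\Gamma\delta_{k_-}$. All $\im W_k$ are negative. So the corner entry of the inverse of $\mathcal J$, restricted to the rows beyond $k_\pm$, has modulus at most $1/|\im W_{k_\pm^*}|$. Therefore $|\psi_{k_\pm^*}|\lesssim|\psi_{k_\pm}|$. The step from $(\psi_k,\psi_{k+1})$ to $(\psi_{k-1},\psi_k)$ has norm at most $1+|W_k|/\gamma$ for $k_-<k\le k_+$. Hence $|\psi_{k_-}|+|\psi_{k_-+1}|\lesssim|\psi_{k_+}|$. The equation
\[
1=W_{k_-}\psi_{k_-}-\gamma(\psi_{k_--1}+\psi_{k_-+1})
\]
now gives $|\Gamma(k_-,k_+)|=|\psi_{k_+}|\gtrsim1$.

\emph{Step 4: conclusion.} For $k\ne k'$, the resolvent identity gives
\[
G\big((x,k),(x',k')\big)=g^{[0,L]}(x,k)\,W_k\,\Gamma(k,k')\,W_{k'}\,g^{[0,L]}(k',x').
\]
Therefore
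\[
\epsilon\,|\langle\Phi_{j,k_-},G\,\Phi_{j,k_+}\rangle|=\epsilon^{-1}\big|\phi(k_-)\phi(k_+)W_{k_-}W_{k_+}\Gamma(k_-,k_+)\big|\gtrsim1 .
\]
We have $\epsilon\|G\|\le1$ and $\sum_xe^{\mu_0|x-c|}|\phi(x)|\le K$. So there are a constant $K'$ and sites $\bm m=(x,k_+)$ and $\bm n=(x',k_-)$, with $|x-c|,|x'-c|\le K'$, such that $\epsilon|G(\bm n,\bm m)|\gtrsim1$. By the choice of $L$, the same holds in infinite volume. The formula $(\HQ-z)^{-1}=i\int_0^\infty e^{izt}e^{-it\HQ}\,dt$ then gives
\[
\sup_t|\langle\delta_{\bm n},e^{-it\HQ}\delta_{\bm m}\rangle|\gtrsim1,\qquad\text{while}\qquad|\bm m-\bm n|\gtrsim N .
\]

Let $\mathcal S=\{(x,y):|x-c|\le K',\ |y-c|\le2N/3\}$. This deterministic set has $O(N)$ sites, all with $d\le N$. We have shown that, with probability at least $1/2$, a fixed positive fraction of the sites $\bm m\in\mathcal S$ have such a partner $\bm n\in\mathcal S$. Hence some deterministic $\bm m\in\mathcal S$ has a partner with probability bounded below. Take $c_0$ small and $\mathcal N=\{\bm n\in\mathcal S:|\bm n-\bm m|\ge c_0N\}$.
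\end{proof}

\section{Analysis of $\HV$: proof of Theorem \ref{thm:vert}}\label{sec:vert}

Let $\tilde H$ be defined like $\HV$, but with rows indexed by $y\in\Z$, and let $Y$ be multiplication by $y$. Setting $y=n_2+1$ identifies $\HV$ with the restriction of $\tilde H$ to functions odd in $y$, and $X_2+1$ with $|Y|$. The Fourier transform in $y$ decomposes $\tilde H$ into the fibers
\[
h_p=h^{[0,\infty)}-2\gamma\cos p\,|\delta_0\rangle\langle\delta_0|,\qquad p\in[-\pi,\pi].
\]
For each $p$, the operator $h_p$ is dynamically localized \cite[\S5.2]{MMS}, and so has pure point spectrum almost surely. By Fubini's theorem, almost surely this holds for almost every $p$. The eigenvalues are simple, and the real normalized eigenvectors $\varphi^p_j$ satisfy $\varphi_j^p(0)\neq0$.

For a bounded operator $K$, the spectral theorem gives
\[
\frac1t\int_0^te^{ish_p}Ke^{-ish_p}\varphi^p_j\,ds\longrightarrow\langle\varphi_j^p,K\varphi_j^p\rangle\,\varphi_j^p ,
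\]
so these averages converge strongly. The commutators $i[\tilde H,X_1]$ and $i[\tilde H,Y]$ are bounded and act fiberwise. The fibers of the first are antisymmetric matrices, so their expectations in real vectors vanish. The fibers of the second are $2\gamma\sin p\,|\delta_0\rangle\langle\delta_0|$. Integrating the Heisenberg equation and using dominated convergence in $p$, we find
\[
t^{-1}X_1(t)\psi\to0\quad\text{for }\psi\in D(X_1),\qquad t^{-1}Y(t)\psi\to\tilde{\mathcal V}\psi\quad\text{for }\psi\in D(Y).
\]
Here $\tilde{\mathcal V}$ acts in the fiber $p$ by
\[
\tilde{\mathcal V}\varphi_j^p=2\gamma\sin p\;\varphi_j^p(0)^2\,\varphi_j^p .
\]

Since $\tilde{\mathcal V}$ is bounded and $D(Y)$ is dense, $Y(t)/t\to\tilde{\mathcal V}$ in the strong resolvent sense. So $f(Y(t)/t)\to f(\tilde{\mathcal V})$ strongly for bounded continuous $f$. Taking $f(x)=|x|/(x+i)$ gives, for $\psi\in D(Y)$,
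\[
t^{-1}|Y|(t)\psi=f(Y(t)/t)\,(Y(t)/t+i)\psi\longrightarrow|\tilde{\mathcal V}|\psi .
\]
The fibers of $|\tilde{\mathcal V}|$ are even in $p$, so it preserves odd functions. Its restriction to them is the required operator $\mathcal V$. The kernel is trivial because $\sin p\,\varphi_j^p(0)^2\ne0$ for almost every $p$.

Finally, expanding the exponential shows that the part of $e^{-it\HV}\delta_{\bm0}$ in the rows $n_2\ge r$ has norm at most $\sum_{k\ge r}(t\|\HV\|)^k/k!$. So each moment of $X_2(t)/t$ in the state $\delta_{\bm0}$ is bounded, uniformly in $t\ge1$ and $\omega$. The convergence in distribution obtained above therefore implies convergence of all moments. Dominated convergence then gives
\[
\lim_{T\to\infty}\frac{M_T^q}{T^q}=\E\langle\delta_{\bm0},\mathcal V^q\delta_{\bm0}\rangle\int_0^\infty(s/2)^qe^{-s}\,ds\in(0,\infty).
\]
This proves Theorem \ref{thm:vert}.\qed

\appendix
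\section{A priori bounds and spectral averaging}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
The determinant of $H'-E$ is a nonzero polynomial in $\omega$, so it is almost surely nonzero. Let $P$ project onto the one or two columns that contain $\bm m$ and $\bm n$. By the Schur complement formula, for almost every value of the other variables,
\[
(H'+tP-E)^{-1}(\bm m,\bm n)=\sum_i\frac{p_i}{\lambda_i+t},\qquad\lambda_i,p_i\in\R,\quad\sum_i|p_i|\le1 .
\]
If all $p_i\ge0$, Boole's identity \cite[Chapter 8]{AW} says that the modulus of such a sum exceeds $\tau$ on a set of $t$ of measure $2\sum_ip_i/\tau$. Treating positive and negative $p_i$ separately gives the bound $4/\tau$ in general.

Now integrate over $\omega(m_1)$ and $\omega(n_1)$, first along the direction in which they increase together. Since $\rho$ is bounded with compact support, we get $\Pp(|(H'-E)^{-1}(\bm m,\bm n)|>\tau)\le C/\tau$. The lemma follows.
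\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
Differentiating $H_v\Psi_j=E_j\Psi_j$ and pairing with $\Psi_i$ gives
\begin{equation}\label{eq:FH}
\langle P\Psi_i,P\Psi_j\rangle=E_j'\,\delta_{ij}+(E_j-E_i)\langle\Psi_i,\Psi_j'\rangle .
\end{equation}
So $E_i'=\|P\Psi_i\|^2$. By analyticity, either $E_i$ is constant and $P\Psi_i\equiv0$, or $E_i$ is strictly increasing. The integral inequality follows from the substitution $E=E_i(v)$.

Exclude the eigenvalues of $(1-P)H(1-P)$; they include all the constant branches. Then $P\Psi_i(v_i)\ne0$, and the Schur complement formula gives $(\Lambda(E)+v_i)e_i=0$. If $v_i\neq v_j$, then $e_i\perp e_j$ because $\Lambda(E)$ is symmetric. If $v_i=v_j$ and $i\neq j$, then $e_i\perp e_j$ by \eqref{eq:FH}.
\end{proof}

\end{document}
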